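\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Bernstein--Serfling inequality\\ for sampling without replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Bernstein--Serfling inequality of Bardenet and Maillard [\textit{Bernoulli} \textbf{21} (2015) 1361--1385] bounds the deviations of a sample drawn without replacement in terms of the population variance and the sampling fraction. We give a short proof of it, in its maximal form and with its constants. The argument rests on one observation: a uniform sample can be made to contain one given point and avoid another by exchanging at most one of its members. The resulting bound is stronger than the original, as it involves the exact variance of the sample mean and no auxiliary failure probability. Applying it twice gives the empirical Bernstein--Serfling inequality, with smaller constants.
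\end{abstract}

\noindent\textit{Keywords:} Bernstein; coupling; sampling without replacement; Serfling; Stein's method

\section{Introduction}

The mean of a sample drawn without replacement is accurate when the population has a small variance, and also when little of the population is left unsampled. Bardenet and Maillard \cite{BM} proved a tail bound that captures both effects. Much of their proof goes into controlling the variance of the points not yet drawn, which changes randomly with every draw. We avoid this quantity by treating the sample as an unordered set.

\subsection*{Setting and notations}

Fix real numbers $\cX=(x_1,\dots,x_N)$, with $N\ge2$, and write
\[
\mu=\frac1N\sum_{i=1}^N x_i,\qquad
\sigma^2=\frac1N\sum_{i=1}^N(x_i-\mu)^2,\qquad
R=\max_i x_i-\min_i x_i .
\]
Let $(I_1,\dots,I_N)$ be a uniform random permutation of $\{1,\dots,N\}$. The successive draws are $X_k=x_{I_k}$, and their centered sums are $S_k=\sum_{l\le k}(X_l-\mu)$. Unless stated otherwise, the sample size satisfies $1\le n<N$, and $R>0$; if $R=0$, every $S_k$ vanishes. We put
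\[
\rho=\frac{N-n}{N-1},\qquad v=n\rho\sigma^2,\qquad m(\lambda)=\E e^{\lambda S_n}.
\]
The number $v$ is the variance of $S_n$. We bound the two maxima
\[
T_1=(N-n)\max_{1\le k\le n}\frac{S_k}{N-k},\qquad
T_2=n\max_{n\le k\le N-1}\frac{S_k}{k},
\]
each of which is at least $S_n$.

\subsection*{Previous work}

Hoeffding \cite{Hoeffding} showed that Chernoff bounds for independent draws remain valid without replacement. Serfling \cite{Serfling} brought the sampling fraction into the bound that depends on the range. The result we reprove does the same for Bernstein's bound.

\begin{theorem}[Bardenet and Maillard \cite{BM}, Theorem 3.5]\label{thm:BM}
For $\eps>0$, $\delta\in(0,1]$ and $r\in\{1,2\}$,
\[
\P(T_r\ge n\eps)\le\exp\biggl(-\frac{n\eps^2/2}{\gamma_r^2+\frac23R\eps}\biggr)+\delta,
\]
where
\begin{align*}
\gamma_1^2&=\Bigl(1-\frac{n-1}{N}\Bigr)\sigma^2+\frac{\sigma R}{N}\sqrt{2(n-1)\log(1/\delta)},\\
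\gamma_2^2&=\Bigl(1-\frac nN\Bigr)\Bigl(\frac{n+1}{n}\sigma^2+\frac{\sigma R}{n}\sqrt{2(N-n-1)\log(1/\delta)}\Bigr).
\end{align*}
\end{theorem}

The original proof applies Bennett's estimate to each increment of a martingale. It then bounds all the conditional variances at once, using a second martingale, Hoeffding's comparison, and the inequality of Maurer \cite{Maurer} for self-bounding functions. This second step is the source of $\delta$. We know of no other proof with these constants, and the recent Bennett-type variant of Freidling \cite{Freidling} follows the same route.

Among related results, Greene and Wellner \cite{GW} obtained bounds with a finite sampling correction for the hypergeometric distribution. Barber \cite{Barber} proved Hoeffding and Bernstein bounds for weighted exchangeable sums; in the latter, a term of order $R^2(\log N)/N$ is added to $\sigma^2$. Lee and Kim \cite{LK} sharpened her Hoeffding bound and left the Bernstein case open.

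The work closest to ours in method belongs to Stein's approach, which Chatterjee \cite{Chatterjee} applied to concentration. Goldstein and Reinert \cite{GR} constructed a zero bias coupling for sampling without replacement, in which up to three sampled points are changed. Goldstein and I\c{s}lak \cite{GI} turned bounded zero bias couplings into a differential inequality for the moment-generating function. Their Theorem 3.1, specialized to our setting, has the exact variance, but with $8\max_i|x_i-\mu|\ge4R$ in place of $\frac23R$.

\subsection*{Contributions and outline}

We prove Theorem \ref{thm:BM} with $\gamma_r^2$ lowered to $\rho\sigma^2$ and without the term $\delta$. Section \ref{sec:mart} recalls why it is enough to bound $m$. Section \ref{sec:bern} does so, using a coupling that changes a single point, and concludes in Theorem \ref{thm:main}. These two sections form the whole proof, and the only result they quote is Doob's maximal inequality. Section \ref{sec:emp} deduces the empirical bound, and Section \ref{sec:disc} discusses the scope of the argument.

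\subsection*{Illustration}

Take $1000$ ones and $9000$ zeros, with $n=5000$ and $\eps=0.01$. The classical Bernstein bound on $\P(S_n\ge n\eps)$ is about $0.069$. Theorem \ref{thm:BM} with $\delta=10^{-3}$ gives about $0.016$, and Theorem \ref{thm:main} gives about $0.008$.

\section{A reminder of Serfling's martingales}\label{sec:mart}

The following reduction is known; see Serfling \cite{Serfling} and Bardenet and Maillard \cite{BM}. We include its proof.

\begin{lemma}\label{lem:doob}
For $\lambda>0$, $t>0$ and $r\in\{1,2\}$, we have $\P(T_r\ge t)\le e^{-\lambda t}m(\lambda)$.
\end{lemma}

\begin{proof}
Given $I_1,\dots,I_k$, the draw $X_{k+1}$ is uniform among $N-k$ points whose centered sum is $-S_k$. Given $I_{k+1},\dots,I_N$, the sum $S_k$ is known, and $X_k$ is uniform among $k$ points whose centered sum is $S_k$. Hence
\[
\E[S_{k+1}\mid I_1,\dots,I_k]=\frac{N-k-1}{N-k}S_k,\qquad
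\E[S_{k-1}\mid I_{k+1},\dots,I_N]=\frac{k-1}{k}S_k .
\]
So $(N-n)S_k/(N-k)$ is a martingale as $k$ increases from $1$ to $n$, and $nS_k/k$ is a martingale as $k$ decreases from $N-1$ to $n$. Both end at $S_n$. Composing either one with $x\mapsto e^{\lambda x}$ gives a nonnegative submartingale, to which we apply Doob's maximal inequality.
\end{proof}

\section{The Bernstein--Serfling inequality}\label{sec:bern}

Let $A=\{I_1,\dots,I_n\}$, a uniform $n$-subset of $\{1,\dots,N\}$. For $i\ne j$, define
\[
m_{ij}(\lambda)=\E\bigl[e^{\lambda S_n}\mid i\in A,\ j\notin A\bigr].
\]
The conditioning event has probability $p=n(N-n)/(N(N-1))$. We first show that imposing it costs at most one exchange.

\begin{lemma}\label{lem:swap}
For $i\neq j$ and $\lambda\ge0$, we have $m_{ij}(\lambda)\le e^{\lambda R}m(\lambda)$.
\end{lemma}

\begin{proof}
Modify $A$ as follows.
\begin{itemize}
\item If it contains $i$ but not $j$, do nothing.
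\item If it contains $j$ but not $i$, replace $j$ by $i$.
\item If it contains both, replace $j$ by a uniformly chosen index outside $A$.
\item If it contains neither, replace a uniformly chosen member by $i$.
\end{itemize}
The result is an $n$-set that contains $i$ and not $j$. Its law is invariant under the permutations fixing $i$ and $j$, so it is uniform among such sets. At most one point was exchanged, so the sum has increased by at most $R$.
\end{proof}

\begin{proposition}\label{prop:mgf}
Let $c=\frac23R$. For $0\le\lambda<1/c$,
\[
\log m(\lambda)\le\frac{v\lambda^2}{2(1-c\lambda)} .
\]
\end{proposition}

\begin{proof}
Sum $x_i-x_j$ over all $i\in A$ and all $j$. The terms with $j\in A$ cancel, which leaves
\[
NS_n=\sum_{i\in A,\ j\notin A}(x_i-x_j).
\]
Multiplying by $e^{\lambda S_n}$ and taking expectations, we get
\begin{equation}\label{eq:derivative}
m'(\lambda)=\frac pN\sum_{i\ne j}(x_i-x_j)\,m_{ij}(\lambda).
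\end{equation}
Replacing $i$ by $j$ in the sample shows that $m_{ji}(\lambda)=e^{-\lambda(x_i-x_j)}m_{ij}(\lambda)$. We group the terms $(i,j)$ and $(j,i)$, then use $1-e^{-y}\le y$ and Lemma \ref{lem:swap}:
\begin{align*}
m'(\lambda)&=\frac pN\sum_{x_i>x_j}(x_i-x_j)\bigl(1-e^{-\lambda(x_i-x_j)}\bigr)m_{ij}(\lambda)\\
&\le\frac pN\,\lambda e^{\lambda R}m(\lambda)\sum_{x_i>x_j}(x_i-x_j)^2 .
\end{align*}
The last sum equals $N^2\sigma^2$, and $pN\sigma^2=v$. Therefore
\begin{equation}\label{eq:ode}
(\log m)'(\lambda)\le v\lambda e^{\lambda R}.
\end{equation}
Since $m(0)=1$, integrating term by term gives
\[
\log m(\lambda)\le\frac{v\lambda^2}{2}\sum_{k\ge0}\frac{2}{k!\,(k+2)}(\lambda R)^k .
\]
The coefficients $2/(k!\,(k+2))$ start at $1$, and their successive ratios are $\frac{k+2}{(k+1)(k+3)}\le\frac23$. The series is thus at most $\sum_{k\ge0}(c\lambda)^k=1/(1-c\lambda)$.
\end{proof}

\begin{remark}
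Although the proof does not mention zero biasing, its plan comes from there. Identity \eqref{eq:derivative}, with its terms grouped in pairs, is the zero bias identity of Goldstein and Reinert \cite{GR}, Section 4, for the exponential function. An inequality of the form \eqref{eq:ode}, with a coupling bound in place of $R$, is derived and integrated by Goldstein and I\c{s}lak \cite{GI} in the proof of their Theorem 2.1(b). What we add is Lemma \ref{lem:swap}, which brings that bound down to $R$, and the observation that the integral then yields the constant $\frac23$ of Theorem \ref{thm:BM}.
\end{remark}

\begin{theorem}[Bernstein--Serfling inequality with the exact variance]\label{thm:main}
For $\eps>0$ and $r\in\{1,2\}$,
\[
\P(T_r\ge n\eps)\le\exp\biggl(-\frac{n\eps^2/2}{\frac{N-n}{N-1}\sigma^2+\frac23R\eps}\biggr).
\]
In particular, Theorem \ref{thm:BM} holds.
\end{theorem}

\begin{proof}
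By Lemma \ref{lem:doob} and Proposition \ref{prop:mgf}, for $t>0$ and $0<\lambda<1/c$,
\begin{equation}\label{eq:chernoff}
\P(T_r\ge t)\le\exp\biggl(-\lambda t+\frac{v\lambda^2}{2(1-c\lambda)}\biggr).
\end{equation}
For $\lambda=t/(v+ct)$, the exponent is $-t^2/(2(v+ct))$. Taking $t=n\eps$ gives the bound. To recover Theorem \ref{thm:BM}, note that
\begin{equation}\label{eq:factors}
1-\frac{n-1}{N}-\rho=\frac{n-1}{N(N-1)}\ge0,\qquad
\Bigl(1-\frac nN\Bigr)\frac{n+1}{n}-\rho=\frac{(N-n)(N-n-1)}{nN(N-1)}\ge0,
\end{equation}
so that $\gamma_r^2\ge\rho\sigma^2$ for both values of $r$ and every $\delta$.
\end{proof}

Another standard choice of $\lambda$ (see Boucheron, Lugosi and Massart \cite{BLM}, Section 2.4) gives a confidence bound.

\begin{corollary}\label{cor:conf}
For any population, any $1\le n\le N$ and any $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\frac{S_n}{n}\le\sigma\sqrt{\frac{2\rho\log(1/\delta)}{n}}+\frac{2R\log(1/\delta)}{3n}.
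\]
\end{corollary}

\begin{proof}
If $n=N$ or $R=0$, then $S_n=0$. Otherwise, put $L=\log(1/\delta)$ and $s=\sqrt{2L/v}$. Apply \eqref{eq:chernoff} with $\lambda=s/(1+cs)$ and $t=L/\lambda+vs/2=\sqrt{2vL}+cL$. Since $\lambda/(1-c\lambda)=s$, the exponent equals $-L$. Finally, $S_n\le T_1$.
\end{proof}

This contains Corollary 3.6 of \cite{BM}. That statement has probability $1-2\delta$, a constant of at least $\frac43$ in place of $\frac23$, and in place of $\rho$ one of the two factors compared with it in \eqref{eq:factors}.

\section{The empirical Bernstein--Serfling inequality}\label{sec:emp}

Let $\widehat\mu_n=n^{-1}\sum_{k\le n}X_k$ and $\widehat\sigma_n^2=n^{-1}\sum_{k\le n}(X_k-\widehat\mu_n)^2$. As in Maurer and Pontil \cite{MP} and in \cite{BM}, we bound $\sigma$ in terms of $\widehat\sigma_n$ and substitute. Here Corollary \ref{cor:conf} itself supplies the bound on $\sigma$.

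\begin{theorem}[Empirical Bernstein--Serfling inequality]\label{thm:emp}
For $1\le n\le N$ and $\delta\in(0,1)$, with probability at least $1-2\delta$,
\[
\frac{S_n}{n}\le\widehat\sigma_n\sqrt{\frac{2\rho\log(1/\delta)}{n}}+\frac{4R\log(1/\delta)}{n}.
\]
\end{theorem}

\begin{remark}
By \eqref{eq:factors}, this implies Theorem 4.3 of \cite{BM}, where the probability is $1-5\delta$ and the constant is $\frac73+\frac3{\sqrt2}\approx4.45$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:emp}]
Write $D=S_n/n$, $\ell=\log(1/\delta)/n$ and $u=R\sqrt\ell$. Since $D\le R$, we may assume that $\ell<\frac14$.

The population $(-(x_i-\mu)^2)_{i\le N}$ has mean $-\sigma^2$, range at most $R^2$, and variance at most $N^{-1}\sum_i(x_i-\mu)^4\le R^2\sigma^2$. Its sample mean over $A$ is $-(\widehat\sigma_n^2+D^2)$. Apply Corollary \ref{cor:conf} to $\cX$ and to this population, using $\rho\le1$ for the latter. With probability at least $1-2\delta$, both
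\begin{align}
D&\le\sigma\sqrt{2\rho\ell}+\tfrac23R\ell,\label{eq:e1}\\
\sigma^2-\widehat\sigma_n^2-D^2&\le\sqrt2\,\sigma u+\tfrac23u^2\label{eq:e2}
\end{align}
hold. We work on this event and assume $D>0$, since otherwise the claim is trivial.

As $\sigma\le R/2$ and $\sqrt\ell<\frac12$, inequality \eqref{eq:e1} gives $D\le(\frac1{\sqrt2}+\frac13)u$, and so $D^2\le\frac43u^2$. Completing the square in \eqref{eq:e2} then yields
\[
\Bigl(\sigma-\frac u{\sqrt2}\Bigr)^2\le\widehat\sigma_n^2+\frac52u^2,
\qquad\text{hence}\qquad
\sigma\le\widehat\sigma_n+\frac{1+\sqrt5}{\sqrt2}\,u .
\]
Substituting in \eqref{eq:e1} gives $D\le\widehat\sigma_n\sqrt{2\rho\ell}+(\frac53+\sqrt5)R\ell$, and $\frac53+\sqrt5<4$.
\end{proof}

\section{Discussion}\label{sec:disc}

The proof is short because the differences $x_i-x_j$ in \eqref{eq:derivative} are deterministic. Their squares add up to $N^2\sigma^2$, so no random variance has to be estimated, and the finite sampling correction enters through the single probability $p$. The factor $v$ in Proposition \ref{prop:mgf} cannot be lowered, since $\log m(\lambda)\sim v\lambda^2/2$ as $\lambda\to0$.

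We do not claim that the constant $\frac23$ is optimal. For independent draws Bernstein's inequality has $\frac13$, and our argument does not decide whether $\frac13$ can be combined with the exact variance. We also give no new proof of the Hoeffding--Serfling inequality (Theorem 2.4 of \cite{BM}). It is a separate result, and neither Theorem \ref{thm:main} nor Theorem \ref{thm:emp} relies on it.

\begin{thebibliography}{99}

\bibitem{Barber} Barber, R.F. (2024). Hoeffding and Bernstein inequalities for weighted sums of exchangeable random variables. arXiv:2404.06457.

\bibitem{BM} Bardenet, R. and Maillard, O.-A. (2015). Concentration inequalities for sampling without replacement. \textit{Bernoulli} \textbf{21} 1361--1385.

\bibitem{BLM} Boucheron, S., Lugosi, G. and Massart, P. (2013). \textit{Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford Univ. Press.

\bibitem{Chatterjee} Chatterjee, S. (2007). Stein's method for concentration inequalities. \textit{Probab. Theory Related Fields} \textbf{138} 305--321.

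\bibitem{Freidling} Freidling, T. (2026). Randomization inference with concentration inequalities. arXiv:2609.18586.

\bibitem{GI} Goldstein, L. and I\c{s}lak, \"U. (2014). Concentration inequalities via zero bias couplings. \textit{Statist. Probab. Lett.} \textbf{86} 17--23. Numbering as in arXiv:1304.5001.

\bibitem{GR} Goldstein, L. and Reinert, G. (1997). Stein's method and the zero bias transformation with application to simple random sampling. \textit{Ann. Appl. Probab.} \textbf{7} 935--952.

\bibitem{GW} Greene, E. and Wellner, J.A. (2017). Exponential bounds for the hypergeometric distribution. \textit{Bernoulli} \textbf{23} 1911--1950.

\bibitem{Hoeffding} Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \textit{J. Amer. Statist. Assoc.} \textbf{58} 13--30.

\bibitem{LK} Lee, S. and Kim, I. (2026). A sharper Hoeffding bound for weighted sums of exchangeable random variables. arXiv:2608.04900.

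\bibitem{Maurer} Maurer, A. (2006). Concentration inequalities for functions of independent variables. \textit{Random Structures Algorithms} \textbf{29} 121--138.

\bibitem{MP} Maurer, A. and Pontil, M. (2009). Empirical Bernstein bounds and sample variance penalization. In \textit{Proceedings of COLT 2009}. arXiv:0907.3740.

\bibitem{Serfling} Serfling, R.J. (1974). Probability inequalities for the sum in sampling without replacement. \textit{Ann. Statist.} \textbf{2} 39--48.

\end{thebibliography}

\end{document}
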